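\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\B}{\mathcal B}
\newcommand{\ff}{\mathfrak f}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Kl}{Kl}
\allowdisplaybreaks

\begin{document}

\title[Hecke modules of ternary quadratic genera]{Hecke traces and newform multiplicities for all positive definite ternary quadratic genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

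\begin{abstract}
We prove an explicit Eichler--Selberg trace formula for every genus of positive definite ternary quadratic forms over $\Z$, in every weight and with no local restriction, even at $2$. The trace of the identity in weight zero is the class number, which Luo, Wang and Zhou computed in the extremal cases of Lehman's conditions. We also determine the multiplicity of every newform in the Hecke module of every genus. Apart from small conductors, each local multiplicity is a ternary representation density plus a root number term, and it depends on the newform only through its conductor and the root numbers of its quadratic twists.
\end{abstract}

\keywords{ternary quadratic forms, Hurwitz class numbers, trace formula, newforms, local densities}
\subjclass[2020]{11E20, 11E41, 11F72, 11R52}
\maketitle

\section{Introduction}

The classes in a genus of positive definite ternary quadratic forms are linked by Kneser's neighbour relation. Functions on the genus therefore form a Hecke module, whose dimension is the class number. The operators are Eichler's Anzahlmatrizen. They are closely related to Brandt matrices \cite{SP}, and Birch \cite{Bir} used them to compute modular forms.

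Lehman \cite{Leh} determined the possible pairs of level and discriminant of a primitive ternary form. In the extremal cases of his conditions, Luo, Wang and Zhou \cite[Theorem~1.3]{LWZ} expressed the class number through generalized Hurwitz class numbers, by counting elements in normalizers of quaternion orders. For general orders, K\"orner \cite{Kor} reduces type numbers and traces of Brandt matrices to local embedding numbers; see also Brzezinski \cite{Brz}. Chan and Oh \cite{CO} compute ternary class numbers recursively along Watson transformations.

The Hecke module itself has been identified under local hypotheses. Hein, Tornar\'{\i}a and Voight \cite{HTV} treat lattices with residually unramified Clifford order, over totally real fields. The local theory of such orders goes back to \cite{Cas,Gro}. Unit groups of special orders are studied in \cite{HPS,Mar}. Recently De Lauri and Fretwell \cite{DF} treated certain genera of discriminant $p^2$ and $4p^2$, and with Bhattacharyya \cite{BDF} certain genera of discriminant $N^2$, with $N$ odd and squarefree. Here we determine the module for every genus over $\Z$.

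Let $G$ be a genus of primitive positive definite ternary forms, of discriminant $d$ (half the determinant of the Hessian). We realize it by lattices in a rational quadratic space $V$. Let $W_k$ be the space of complex harmonic polynomials of degree $k$ on $V$. Let $M_k(G)$ be the space of $W_k$-valued functions $\phi$ on these lattices with $\phi(\gamma L)=\gamma\phi(L)$ for $\gamma\in\SO(V)$. Thus $\dim M_0(G)$ is the class number $|G|$. For $(m,d)=1$ put
\[
(T(m)\phi)(L)=\sum_{q^2\mid m}\ \sum_{[L:L\cap L']=m/q^2}\phi(L'),
\]
with $L'$ in the genus. For a prime $m$ this is the neighbour operator. Write $U_{2k}(\cos x)=\sin((2k+1)x)/\sin x$.

\begin{theorem}\label{thm:trace}
For every genus $G$, every $k\ge0$ and every $m\geq1$ prime to $d$,
\[
\tr\bigl(T(m)\mid M_k(G)\bigr)=\frac12\sum_{\substack{t\mid d\\ t\text{ squarefree}}}\ \sum_{\substack{t\mid r\\ r^2\le4tm}}U_{2k}\Bigl(\frac r{2\sqrt{tm}}\Bigr)H_G(r,tm),
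\]
where $H_G(r,n)$ is the generalized Hurwitz class number of Definition~\ref{def:H}.
\end{theorem}

\begin{remark}
The case $k=0$, $m=1$, $G$ extremal is the one treated in \cite[Theorem~1.3]{LWZ}. The local factor of $H_G$ at $p\mid d$ depends on two parameters $a,\Delta\in\Z_p$, read off from a Jordan splitting in Lemma~\ref{lem:normal}. We put $b=-\Delta/4$. For example, $x^2+ay^2+abz^2$ with $p\mid a$ and $b\in\Z_p$ has parameters $(a,-4b)$. The genera of \cite{LWZ} have $p\nmid\Delta$ at every $p\mid d$.
\end{remark}

We turn to the eigenforms. Let $\B$ be the definite quaternion algebra with $\SO(V)=\B^\times/\Q^\times$, and put $K_p=\SO(L_p)$ for a fixed lattice $L$ of the genus. Let $s_p=1$ if $V_p$ is isotropic and $s_p=-1$ otherwise. For an irreducible infinite-dimensional smooth representation $\pi$ of $\PGL_2(\Q_p)$, let $m_p(\pi)$ be the dimension of the $K_p$-fixed space in its transfer to $\B_p^\times/\Q_p^\times$, or $0$ if there is no transfer. The Jacquet--Langlands correspondence \cite{JL} and multiplicity one give
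\begin{equation}\label{eq:JL}
M_k(G)\simeq\mathcal E_k\oplus\bigoplus_F(\mathbb CF)^{\oplus m(F)},\qquad m(F)=\prod_{p\mid d}m_p(\pi_{F,p}).
\end{equation}
Here $F$ runs over the newforms of weight $2k+2$ and trivial character whose level divides a power of $d$, and $T(m)$ acts on $\mathbb CF$ by $m^{-k}a_F(m)$. The space $\mathcal E_k$ is zero for $k>0$. The space $\mathcal E_0$ is spanned by the functions $\eta\circ\nrd$ trivial on $\prod K_p$, where $\eta$ is a Hecke character with $\eta^2=1$. The problem is to compute $m_p(\pi)$.

Write $c(\pi)$ for the conductor exponent and $\eps(\pi)$ for the root number. Put
\[
c_p=3\quad(p\text{ odd}),\qquad c_2=18.
\]
Let $d_g(t)$ be the local representation density of $g=N(\xi)+ax^2$, where $N$ is the principal binary form of discriminant $\Delta$. Closed formulas for such densities are in \cite{Yan}. The constants $\omega_p,\kappa_p$ and the function $\delta_p$ are given explicitly in \eqref{eq:kappa} and Definition~\ref{def:delta}.

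\begin{theorem}\label{thm:deep}
Let $p\mid d$ and $c(\pi)\ge c_p$. There is $t=t_\pi\in\Q_p^\times$, unique up to squares of units, with $v_p(t)=-c(\pi)$ and $\eps(\pi\otimes\eta)=\eta(t)\eps(\pi)$ for all quadratic characters $\eta$. We have
\[
m_p(\pi)=\frac{d_g(abt)}{\omega_p}+\frac{s_p\,\eps(\pi)}{\kappa_p\,p^{c(\pi)}}\int_{\Z_p}\bigl(\delta_p(r,t)-\delta_p(p^{-1},t)\bigr)\,dr.
\]
If $p$ is odd and $p\mid\Delta$, this reads
\[
m_p(\pi)=\tfrac14\,d_{x^2+ay^2+bz^2}(abt)+\tfrac12\,s_p\,\eps(\pi)\sum_{C=a,\,b,\,ab}[\,Ct\text{ is a square in }\Z_p\,].
\]
\end{theorem}

Here and below $[P]$ is $1$ if $P$ holds and $0$ otherwise. The next theorem covers all remaining representations. Fix an additive character $\psi$ of $\Q_p$ with kernel $\Z_p$, take root numbers with respect to $\psi$, and let $d^\times t$ give $\Z_p^\times$ volume $1$. Put
\[
\Kl_p(\chi,c)=p^{-c}\int_{v_p(t)=-c}\chi(t)\int_{\Q_p}\delta_p(r,t)\psi(r)\,dr\,d^\times t.
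\]

\begin{theorem}\label{thm:small}
Let $p\mid d$.

\textup{(1)} If $\pi$ is the principal series $\pi(\chi,\chi^{-1})$, then
\[
m_p(\pi)=\kappa_p^{-1}\int_{\Z_p^\times}\chi(u)\,\delta_p(1+u,u)\,du.
\]
If $\pi=\mathrm{St}\otimes\chi$, subtract $s_p[\chi\circ\nrd\text{ is trivial on }K_p]$ from the right side.

\textup{(2)} If $\pi$ is supercuspidal and $c(\pi)<c_p$, then
\begin{align*}
\kappa_p\,m_p(\pi)={}&p^{-c_p-1}\vol\{X\in\Z_p^3:p^{c_p+1}g(X)\in ab\Z_p\}\\
&+s_p\sum_\chi\eps(\pi\otimes\chi)\Kl_p\bigl(\chi,c(\pi\otimes\chi)\bigr),
\end{align*}
where $\chi$ runs over the characters of $(\Z/p^{c_p}\Z)^\times$, extended by $\chi(p)=1$.

\textup{(3)} If $p$ is odd, $p\mid\Delta$ and $c(\pi)\le2$, then
\begin{align*}
4m_p(\pi)={}&\int_{\Z_p}d_g(-abx^2/p^2)\,dx-s_p\nu(\pi)\\
&+s_p\sum_{C=a,\,b,\,ab}\ \sum_\eta\eta(C)\,\eps(\pi\otimes\eta)\,[\,v_p(C)-c(\pi\otimes\eta)\in2\Z_{\ge0}\,].
\end{align*}
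Here $\nu(\pi)=0,1,2$ for principal series, special and supercuspidal $\pi$ respectively, and $\eta$ runs over the characters with $\eta^2=1$ and $\eta(p)=1$.
\end{theorem}

\begin{remark}
No condition is imposed on the genus, and its Clifford order need not be Bass. We do not claim that the threshold $c_2=18$ is optimal. Below it the dyadic multiplicities are given by parts (1) and (2) of Theorem~\ref{thm:small}, which are less compact than Theorem~\ref{thm:deep}.
\end{remark}

The proofs rest on one parametrization of $K_p$ valid for all lattices and all primes. It is a $p$-adic version of the familiar swing--twist factorization of a rotation. Several other ideas are borrowed. Counting normalizing elements by trace and norm follows \cite{LWZ}, and writing class numbers as products of densities of trace and determinant is in the spirit of Gekeler \cite{Gek}. Lemma~\ref{lem:bessel} is a Fourier form of the Gelfand--Graev character formula, and is essentially known \cite{LN,Sak}. That multiplicities should be volumes of quadrics is suggested by the orbit method \cite{How}.

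Section~\ref{sec:local} describes the groups $K_p$, and Section~\ref{sec:H} constructs $H_G$. Section~\ref{sec:char} collects the facts on characters. The theorems are proved in Section~\ref{sec:proofs} and illustrated in Section~\ref{sec:ex}.

\section{Local parameters and orthogonal groups}\label{sec:local}

\subsection{Basics}
Fix $p\mid d$. Write $v=v_p$ and $|\cdot|=|\cdot|_p$, and give $\Z_p$ volume $1$. The local density $d_q(t)$ of a form $q$ is the density at $t$ of the image under $q$ of the Haar probability measure. It is unchanged when $t$ is multiplied by the square of a unit. We often use that $1+4p\Z_p$ consists of such squares.

For a nonzero discriminant $\Delta\in\Z_p$ let
\[
R=\{(x+y\sqrt\Delta)/2:x,y\in\Z_p,\ x\equiv y\Delta\ (\mathrm{mod}\ 2\Z_p)\}
\]
be the quadratic order of discriminant $\Delta$, with norm $N$, in the possibly split algebra $R_\Q=R\otimes\Q_p$. Give $R$ volume $1$.

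\begin{lemma}\label{lem:normal}
There is a lattice $L'\subset V_p$ with $\SO(L')=K_p$ which, after scaling the form, is $\Z_p\oplus R$ with the form
\[
x^2+aN(\xi),\qquad a\tr(R)\subset2p\Z_p.
\]
\end{lemma}

\begin{proof}
Use the bilinear form for which $x\cdot x$ is the quadratic form, and take a Jordan splitting of $L_p$.

If the first component has rank $1$, scale it to $x^2$. Its complement has scale in $p\Z_p$. Let $a$ be a value of least valuation on the complement. After division by $a$ the complement is an integral binary form representing $1$, hence a norm form. The condition on the scale is $a\tr(R)\subset 2p\Z_p$.

If the first component has rank $2$, apply this to the dual lattice.

If it has rank $3$, then $p=2$, since the form is primitive and $p\mid d$. Scale $L_2$ to be unimodular. A characteristic vector $w$ has odd norm, so $L_2=\Z_2w\perp M$. The lattice $L'=\Z_2w+2L_2=\Z_2w\perp2M$ is canonical, and $L_2=L'+2(L')^{\#}$. Hence $\SO(L')=K_2$, and $L'$ falls under the first case.
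\end{proof}

We call $(a,\Delta)$ \emph{local parameters} of $G$ at $p$; any choice will do. Note that $p\mid a$. Put $j=\sqrt\Delta/2$, so that $j^2=-b$, and
\[
\mathcal T=\{\beta\in R_\Q^\times:\bar\beta/\beta\in R\},\qquad\Xi=\{\xi\in R:aN(\xi)\in4p\Z_p\}.
\]
The following table gives $N(R^\times)$ and a set $S$ of representatives of $\mathcal T/\Q_p^\times R^\times$.
\[
\begin{array}{l|l|l}
&S&N(R^\times)\\\hline
p\nmid\Delta,\ \text{or }p=2,\ b\equiv3\ (4)&1&\Z_p^\times\\
p\text{ odd},\ p\mid\Delta&1,\ j&\Z_p^{\times2}\\
p=2,\ b\equiv1\ (4)&1,\ 1+j&1+4\Z_2\\
p=2,\ v(b)=1,2&1,\ j&\{1,1+b\}+8\Z_2\\
p=2,\ v(b)\ge3&1,\ j,\ 2+j,\ j(2+j)&1+8\Z_2
\end{array}
\]
This is the classical list of ambiguous ideals. To check it for $p\mid\Delta$, note that a primitive nonunit of $R=\Z_p[j]$ is a unit multiple of some $x+j$, which lies in $\mathcal T$ exactly when $x^2+b$ is nonzero and divides $2x$. In every row $|S|=[\Z_p^\times:N(R^\times)]$. Define
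\begin{equation}\label{eq:kappa}
\tau=|S|\Bigl(1-\Bigl(\frac\Delta p\Bigr)\frac1p\Bigr),\qquad\omega_p=2\tau\vol(\Xi),\qquad\kappa_p=|ab|\,\omega_p.
\end{equation}
Here $\vol(\Xi)=1$ if $p$ is odd or $8\mid a$. If $p=2$ and $v(a)=2$, it is $\frac12+\frac14(\frac\Delta2)$. If $p=2$ and $v(a)=1$, it is $\frac14$ for $b\equiv1,2$ and $\frac12$ for $b\equiv0,3\pmod4$.

Let $d_\Delta$ be the local density of $N$ on $R$. On a coset $\beta R^\times$ the norm has constant density $\vol(R^\times)/\vol(N(R^\times))=\tau$ on its image. If $R$ is not maximal, its nonunits form $p$ times the order of discriminant $\Delta/p^2$. Hence $d_\Delta$ vanishes outside $\Z_p$, and for $0\ne x\in\Z_p$
\begin{equation}\label{eq:binary}
d_\Delta(x)=\begin{cases}
\tau\,[x\in N(R^\times)],&p\nmid x,\\
p\,d_{\Delta/p^2}(x/p^2),&p\mid x,\ R\text{ not maximal},\\
\tau\,(v(x)+1),&R\simeq\Z_p\times\Z_p,\\
\tau\,[(\Delta,x)_p=1],&R\text{ maximal in a field}.
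\end{cases}
\end{equation}

\subsection{The group $K_p$}
Write $\B_p=R_\Q\oplus iR_\Q$, with $i^2=-a$ and $i\beta=\bar\beta i$, and put $e=\sqrt\Delta$. We identify $L'$ with $\Z_pe+iRe$, carrying the form $-\nrd/\Delta$, on which $\B_p^\times$ acts by conjugation. Let $\widetilde K\subset\B_p^\times$ be the inverse image of $K_p$.

\begin{prop}\label{prop:group}
We have $\widetilde K=\widetilde K^+\sqcup i\widetilde K^+$, where
\[
\widetilde K^+=\{(1+i\xi/2)\beta:\xi\in\Xi,\ \beta\in\mathcal T\}.
\]
\end{prop}

\begin{proof}
Conjugation by $i$ preserves $L'$ and negates $e$. The stabilizer of $e$ in $\B_p^\times$ is $R_\Q^\times$, and $\beta$ acts on $iR_\Q e$ through multiplication by $\bar\beta/\beta$. So the stabilizer of $e$ in $\widetilde K$ is $\mathcal T$.

Let $\xi\in\Xi$ and $w=e+i\xi e/2$. Then $w\cdot w=1+aN(\xi)/4$ is a unit, say $\sigma^{-1}$, with $\sigma\in1+p\Z_p$. Since $2w\in L'$ and $2w\cdot L'\subset2\Z_p$, the reflection in $w$ preserves $L'$. The element $1+i\xi/2=we^{-1}$ acts as the product of the half-turns about $w$ and $e$. It therefore lies in $\widetilde K$, and it sends $e$ to $(2\sigma-1)e+i\sigma\xi e$.

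Conversely, let $\gamma\in K_p$ and write $\gamma e=xe+i\mu e$. From $x^2+aN(\mu)=1$ and $p\mid a$ we get $x\equiv\pm1\pmod{2p\Z_p}$, for exactly one sign. Composing $\gamma$ with $i$ changes the sign, so assume $\sigma=(1+x)/2\in1+p\Z_p$. Then $\xi=\mu/\sigma$ satisfies $aN(\xi)/4=(1-\sigma)/\sigma$. Thus $\xi\in\Xi$, and $1+i\xi/2$ sends $e$ to $\gamma e$.
\end{proof}

In particular, the spinor norm group $\nrd\widetilde K$ is generated by $a$, $N(\mathcal T)$ and $1+aN(\Xi)/4$. This determines $\mathcal E_0$ in \eqref{eq:JL}.

\section{Hurwitz class numbers of an arbitrary genus}\label{sec:H}

\begin{definition}\label{def:delta}
For $r\in\Q_p$ and $n\in\Q_p^\times$ with $D=4n-r^2\ne0$, put $\sigma=\sigma(y)=(r^2-\Delta y^2)/(4n)$ for $y\in\Q_p$. Define $\delta_p=\delta^++\delta^-$ by
\begin{align*}
\delta^+(r,n)&=|\Delta/2|\,[r^2\in n\Z_p]\int_{ry\in n\Z_p,\ \sigma\in1+p\Z_p}d_\Delta\bigl(4\sigma(1-\sigma)/a\bigr)\,dy,\\
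\delta^-(r,n)&=|\Delta/2|\,\tau\sum_{\beta\in p^{\Z}S}\vol\bigl\{y:\ r+y\sqrt\Delta\in a\beta R,\ \ \sigma\in p\Z_p,\\
&\hspace{52mm}n(1-\sigma)\in aN(\beta R^\times)\bigr\}.
\end{align*}
\end{definition}

\begin{definition}\label{def:H}
Let $r$ and $n=tm$ be as in Theorem~\ref{thm:trace}. If $D>0$, let $\ff$ be the largest integer composed of primes dividing $d$ for which $-D/\ff^2$ is a discriminant. Put $\ff_p=p^{v_p(\ff)}$ and $\chi_p=(\frac{-D/\ff^2}p)$. With $H$ the Hurwitz class number, set
\[
H_G(r,n)=H(D/\ff^2)\prod_{p\mid d}A_p(r,n),\qquad A_p(r,n)=\ff_p\Bigl(1-\frac{\chi_p}p\Bigr)\frac{\delta_p(r,n)}{\kappa_p}.
\]
If $D=0$, set $H_G(r,n)=\frac1{12}\prod_{p\mid d}(1-p^{-2})/\kappa_p$.
\end{definition}

\begin{remark}
Both terms of $\delta_p$ are elementary. In $\delta^-$ only the at most four $\beta$ with $v(aN\beta)=v(n)$ occur. The first condition confines $y$ to a ball, and the other two depend only on the position of $y$ in that ball modulo $4p$. The integral in $\delta^+$ equals
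\[
\sum_x d_\Delta\bigl(4x(1-x)/a\bigr)\vol\{y:ry\in n\Z_p,\ D+\Delta y^2\in4nx(1+4p\Z_p)\},
\]
where $x$ runs over $(p\Z_p\setminus\{0\})/(1+4p\Z_p)$. Each set here is empty or has the form $\{y:y^2\in y_0^2+p^h\Z_p\}$. Its volume is then $p^{-\lceil h/2\rceil}$ if $2v(y_0)\ge h$, and $\min\{2p^{-h}/|2y_0|,\,(1-p^{-1})|y_0|\}$ otherwise. By \eqref{eq:binary}, the tail of the sum is zero or a sum of arithmetico-geometric series.
\end{remark}

Give $\B_p$ the measure $d\alpha$ that is self-dual for $\psi(\tr(\alpha\bar\beta))$. Give $\B_p^\times/\Q_p^\times$ the quotient of $d\alpha/|\nrd\alpha|^2$ by $dz/|z|$.

\begin{prop}\label{prop:density}
The volume of $K_p$ is $\kappa_p$, and $\delta_p(r,n)$ is the density at $(r,n)$ of the image of $d\alpha$ under $(\tr,\nrd):\widetilde K\to\Q_p^2$.
\end{prop}

\begin{proof}
For $\alpha=\beta_1+i\beta_2$ we have $d\alpha=|a\Delta|\,d\beta_1d\beta_2$ and $\nrd\alpha=N\beta_1+aN\beta_2$. On $\widetilde K^+$ we have $\beta_1\in\mathcal T$, $\beta_2=\beta_1\xi/2$ and $d\beta_2=|N\beta_1/4|\,d\xi$. The volume of $\mathcal T/\Q_p^\times$ for $d\beta_1/|N\beta_1|$ is $\tau$. Hence $\vol(K_p)=2|a\Delta/4|\,\tau\vol(\Xi)=\kappa_p$.

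Now write $\beta_1=(r+y\sqrt\Delta)/2$, so that $d\beta_1=|2|^{-1}dr\,dy$ and $N\beta_1=n\sigma$. On $\widetilde K^+$ we have $aN(\xi)/4=(1-\sigma)/\sigma$. So for $\xi\in R$, the condition $\xi\in\Xi$ means $\sigma\in1+p\Z_p$. The element $\beta_1/\bar\beta_1=r\beta_1/(n\sigma)-1$ has norm $1$, so it lies in $R$ exactly when $r^2,ry\in n\Z_p$. For such $\beta_1$, the density of $aN\beta_2$ on $\beta_1R/2$ at $n(1-\sigma)$ is $|a|^{-1}d_\Delta(4(1-\sigma)/(a\sigma))$. Since $\sigma$ is a unit, integration over $y$ gives $\delta^+$.

On $i\widetilde K^+$ the conditions are $\beta_2\in\mathcal T$, $\beta_1\in a\beta_2R/2$ and $\sigma\in p\Z_p$. The set $\mathcal T$ is the disjoint union of the $\beta R^\times$ with $\beta\in p^\Z S$. On each of them $aN\beta_2$ has density $\tau/|a|$ on its image. This gives $\delta^-$.
\end{proof}

It follows that $\delta_p(zr,z^2n)=|z|\,\delta_p(r,n)$. Moreover $\delta_p(\cdot,n)$ is supported on $r^2\in n\Z_p$, since $r^2/n-1$ is the trace of the rotation. It is locally constant where $D\neq0$. It is bounded, being dominated by the density of a ternary lattice.

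\begin{cor}\label{cor:odd}
Let $p$ be odd and $p\mid\Delta$. Then $\kappa_p=4|ab|$ and
\begin{equation}\label{eq:odd}
\frac{\delta_p(r,n)}{\kappa_p}=\frac{|r|}4\,d_{ax^2+by^2+abz^2}\Bigl(\frac D{r^2}\Bigr)+\frac12\sum_{C=a,\,b,\,ab}\Bigl|\frac nC\Bigr|^{1/2}[\,nC\in\Q_p^{\times2},\ r^2\in nC\Z_p\,],
\end{equation}
where the first term is read as $0$ if $r=0$.
\end{cor}

\begin{proof}
Let $\Lambda=\Z_pi+\Z_pj+\Z_pij$. By Proposition~\ref{prop:group}, $\widetilde K$ is the disjoint union of the sets $\Q_p^\times u(1+\Lambda)$ with $u=1,i,j,ij$. The first consists of the $r(1+X)/2$ with $X\in\Lambda$, and gives the first term. For the others put $C=\nrd u$. We need $n=z^2C$ for some $z$. The lattice $zu(\Z_p+\Lambda)$ has volume $|n^2ab|$. The trace is uniformly distributed on $zC\Z_p$, and for fixed trace the norm has relative density $2/|n|$ at $n$. The contribution to $\delta_p$ is therefore $2|ab|\,|n/C|^{1/2}$.
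\end{proof}

\section{Characters and root numbers}\label{sec:char}

\subsection{Basics}
Let $\Theta_\pi(r,n)$ be the character of $\pi$ at a matrix of trace $r$ and determinant $n$. It is invariant under $(r,n)\mapsto(zr,z^2n)$, and is locally $O(|D|^{-1/2})$, hence locally integrable in $r$. The transfer of $\pi$ to the division algebra has character $-\Theta_\pi$, and the character of a principal series vanishes on elliptic elements \cite[\S\S7,~15]{JL}. So in all cases $m_p(\pi)$ is $s_p$ times the mean of $\Theta_\pi$ over $K_p$. The map from $\{\nrd\alpha=n\}$ to $\B_p^\times/\Q_p^\times$ is two-to-one with Jacobian $|2/n|$. Proposition~\ref{prop:density} therefore gives
\begin{equation}\label{eq:mult}
m_p(\pi)=\frac{s_p}{\iota\kappa_p}\sum_{n\in\Q_p^\times/\Q_p^{\times2}}\frac1{|n|}\int_{\Q_p}\Theta_\pi(r,n)\,\delta_p(r,n)\,dr,
\end{equation}
where $\iota=2/|2|=[\Z_p^\times:\Z_p^{\times2}]$. We choose representatives with $v(n)\in\{0,1\}$, and $n=1$ for the squares.

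\begin{lemma}\label{lem:AL}
For $0\ne C\in p\Z_p$,
\[
\int_{\Z_p}\Theta_\pi(Cx,C)\,dx=\sum_{\eta^2=1,\ \eta(p)=1}\eta(C)\,\eps(\pi\otimes\eta)\,[\,v(C)-c(\pi\otimes\eta)\in2\Z_{\ge0}\,].
\]
\end{lemma}

\begin{proof}
Let $h=v(C)$. By newform theory \cite{Cas,Sch}, the trace of $w_h=\left(\begin{smallmatrix}0&1\\p^h&0\end{smallmatrix}\right)$ on the $\Gamma_0(p^h)$-fixed vectors of $\pi\otimes\eta$ is $\eps(\pi\otimes\eta)[h-c(\pi\otimes\eta)\in2\Z_{\ge0}]$. This trace is the mean of $\eta(\det)\Theta_\pi$ over $w_h\Gamma_0(p^h)$. On that coset the pair (trace, determinant) is uniformly distributed in $p^h\Z_p\times p^h\Z_p^\times$. Now invert over $\Z_p^\times/\Z_p^{\times2}$.
\end{proof}

\subsection{The Fourier transform of a character}
Put $\widehat\Phi(x)=\int\Phi(r)\psi(rx)\,dr$. For supercuspidal $\pi$ let
\begin{equation}\label{eq:J}
J_\pi(t)=\sum_{\chi(p)=1,\ c(\pi\otimes\chi)=-v(t)}\eps(\pi\otimes\chi)\chi(t).
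\end{equation}
The local functional equation says that the Weyl element acts on the Kirillov model $C_c^\infty(\Q_p^\times)$ by the kernel $J_\pi(xy)\,d^\times y$ \cite[\S2]{JL}.

Let $E$ be an \'etale quadratic algebra over $\Q_p$, with norm $N$, quadratic character $\eta_E$, norm one group $E^1$ and trace zero line $E^0$. Let $\lambda$ be the Weil index of its norm form. We give $E$ and $E^0$ the measures self-dual for $\psi(\tr(x\bar y))$, and put $d^1z=dz/dN(z)$ on the fibres of $N$. A character $\theta$ of $E^\times$ extending $\eta_E$ defines a representation $\pi(E,\theta)$ with trivial central character. It is a principal series if $E$ is split. If $E$ is a field we assume that $\theta$ does not factor through $N$, and then it is supercuspidal.

\begin{lemma}\label{lem:bessel}
Let $\Phi$ be a Schwartz function on $\Q_p$. If $\pi$ is supercuspidal, then
\begin{equation}\label{eq:bessel}
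\int\Phi(r)\Theta_\pi(r,n)\,dr=\int\widehat\Phi(x)J_\pi(nx^2)\,d^\times x.
\end{equation}
If $\pi=\pi(E,\theta)$, the left side equals
\begin{equation}\label{eq:GG}
|n|^{1/2}\int_{Nz=n}\theta^{-1}(z)\Bigl(\lambda\int_{\Q_p}\widehat\Phi(x)\eta_E(x)\psi(x\tr z)\,dx\Bigr)d^1z.
\end{equation}
\end{lemma}

\begin{proof}
The matrix $g_r=\left(\begin{smallmatrix}r&-n\\1&0\end{smallmatrix}\right)$ acts by the kernel $\psi(rx)J_\pi(nxy)$. Let $h$ run over the matrices $\left(\begin{smallmatrix}u&*\\0&1\end{smallmatrix}\right)\in\mathrm{GL}_2(\Z_p)$. The map $(h,r)\mapsto hg_rh^{-1}$ is an open embedding into $\{\det=n\}$. So the operator $\iint\Phi(r)\pi(hg_rh^{-1})\,dr\,dh$ comes from a test function on $\PGL_2(\Q_p)$, and its trace is the left side of \eqref{eq:bessel}. Its kernel is
\[
[x-y\in\Z_p]\int_{\Z_p^\times}\widehat\Phi(ux)J_\pi(nu^2xy)\,d^\times u.
\]
This is locally constant, and it has compact support in $\Q_p^\times\times\Q_p^\times$ because $J_\pi$ vanishes near $0$. Integration over the diagonal gives \eqref{eq:bessel}.

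Let $E$ be a field. By \cite[Theorem~4.7]{JL}, $\eps(s,\pi\otimes\chi,\psi)=\lambda\,\eps(s,\theta\cdot\chi\circ N,\psi\circ\tr)$. Tate's Gauss integral for the last factor shows that the two sides of
\[
J_\pi(t)=\lambda(1-p^{-1})|t|^{1/2}\int_{Nz=t}\theta^{-1}(z)\psi(\tr z)\,d^1z
\]
have the same integral against every character on every set $p^h\Z_p^\times$. Hence they are equal. Putting $t=nx^2$ and replacing $z$ by $xz$ gives \eqref{eq:GG}. For split $E$ the inner integral in \eqref{eq:GG} is $\Phi(-\tr z)$, and the assertion is the usual formula for an induced character.
\end{proof}

Extend $v$ to $E$ with $v(p)=1$, taking the minimum over the two coordinates if $E$ is split. Write $z\in E$ as $z_0+Y$, with $z_0\in\Q_p$ and $Y\in E^0$.

\begin{lemma}\label{lem:t}
Let $c=c(\pi)\ge c_p$. Then $\pi=\pi(E,\theta)$ for some $E$ and $\theta$. There is $Y_0\in E^0$ such that $t_\pi=NY_0$ has the properties stated in Theorem~\ref{thm:deep}, and
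\begin{equation}\label{eq:linear}
\theta(z)=\psi(\tr(Y_0Y))\qquad\text{for }z\in E^1,\ v(z-1)\ge c/2-v(2p).
\end{equation}
\end{lemma}

\begin{proof}
Special representations have $c\le2$ for odd $p$ and $c\le6$ for $p=2$. A supercuspidal representation that is not dihedral exists only for $p=2$, and is a twist $\pi_0\otimes\chi$ with $c(\pi_0)\le7$ \cite{Tun,Wei74}. If its central character is trivial, then $\chi^2$ has conductor exponent at most $7$. So $\chi$ has conductor exponent at most $8$, and $c\le16$. This proves the first claim.

Let $2h$ be the valuation of the conductor of $\theta$. Then $c/2-2h$ is the valuation of the different of $E$. So $h\le c/4$, and $h=\frac12$ if $c=3$. Choose $u\in E$ with $\theta(1+x)=\psi(\tr(ux))$ for $v(x)\ge h$. Then $v(Nu)=-c$. For quadratic $\eta$, the conductor exponent of $\eta\circ N$ is at most half that of $\theta$. Hence $c(\pi\otimes\eta)=c$, and Deligne's twisting formula \cite[Lemme~4.16]{Del} gives $\eps(\pi\otimes\eta)=\eta(Nu)\eps(\pi)$.

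Since $\theta$ is trivial on $1+4p\Z_p$, we have $v(\tr u)\ge-\lceil c/4\rceil$. Put $Y_0=u-\tr(u)/2$. Then $NY_0=Nu-(\tr u)^2/4$ lies in $Nu\,(1+4p\Z_p)$, because $c-2\lceil c/4\rceil-2v(2)\ge v(4p)$. So $NY_0$ has the required properties, and they determine its valuation and square class.

For $z$ as in \eqref{eq:linear} we have $v(z-1)\ge h$. Also $z_0-1=-N(z-1)/2$ has valuation at least $c-2-3v(2)\ge\lceil c/4\rceil$. Thus $\tr(u(z-1))\equiv\tr(Y_0Y)\pmod{\Z_p}$.
\end{proof}

\section{Proof of Theorems}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:trace}}
We have $M_k(G)=\bigoplus_LW_k^{\SO(L)}$, where $L$ runs over the classes. Hence
\[
\tr T(m)=\sum_L\frac1{|\SO(L)|}\sum_\gamma\tr(\gamma\mid W_k),
\]
where $\gamma\in\SO(V)$ is such that $m/[L:L\cap\gamma L]$ is the square of an integer.

For $p\nmid d$, the group $\SO(L_p)$ is the image of the units of a maximal order $\mathcal O_p\simeq M_2(\Z_p)$. The condition at $p$ is then that $\gamma$ be represented by an element of $\mathcal O_p$ whose norm has valuation $v_p(m)$. For $p\mid d$ the condition is $\gamma\in\SO(L_p)$. So each $\gamma$ has exactly two representatives $\pm\alpha\in\B$ with $\nrd\alpha=tm$ and $t\mid d$ squarefree. The trace $r$ of $\alpha$ is integral at $p\nmid d$, and $r^2\in t\Z_p$ at $p\mid d$. Thus $r\in t\Z$. Also $r^2\le4tm$, and $\tr(\gamma\mid W_k)=U_{2k}(r/(2\sqrt{tm}))$. It remains to show that the number of these $\alpha$ with trace $r$ and norm $n=tm$, summed over $L$ with weight $|\SO(L)|^{-1}$, is $H_G(r,n)$.

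The self-dual measures define the Tamagawa measure on $\SO(V)$. The real group has volume $4\pi^2$, and $\vol(K_p)=1-p^{-2}$ for $p\nmid d$. Since the Tamagawa number is $2$,
\[
M:=\sum_L\frac1{|\SO(L)|}=\frac1{12}\prod_{p\mid d}\frac{1-p^{-2}}{\kappa_p}.
\]
This settles the case $D=0$, in which $\alpha$ is a scalar.

For $D>0$ we are counting representations of $D/4$ by the ternary space of trace zero elements, under compact open $K_p$-invariant local conditions. By Siegel's formula in its adelic form \cite{Sie,Wei62}, the weighted count is $M$ times the product, over all places in the usual order, of the densities of $(\tr,\nrd)$ on the local sets. The real density is $2\pi\sqrt D$. By Proposition~\ref{prop:density} the count is
\[
2\pi\sqrt D\,M\prod_{p\mid d}\delta_p(r,n)\prod_{p\nmid d}\delta_p^0(D),
\]
where $\delta_p^0$ is the density for $M_2(\Z_p)$. The class number formula reads
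\[
H(D')=\frac{\pi\sqrt{D'}}6\prod_p\delta_p^0(D')
\]
(see \cite[\S6.2]{LWZ}, where the dyadic density is twice ours). Take $D'=D/\ff^2$. Then $\delta_p^0(D')=\delta_p^0(D)$ for $p\nmid d$, and $\delta_p^0(D')=(1-p^{-2})/(1-\chi_p/p)$ for $p\mid d$. Substitution gives $H_G(r,n)$. \qed

\subsection{Proof of Theorem~\ref{thm:deep}}
We split $\delta_p$ into a part near the identity, a part near the half-turns, and a part of bounded level. Let $\Lambda=\frac12(iR+\Z_pj)$, a lattice in the trace zero space $\B_p^0$. Its self-dual volume is $|ab|\,|2|^{-3/2}$. Its dual lattice is $\frac2{a}iR/\sqrt\Delta+\Z_pj/b$, on which the reduced norm is the form $g/(ab)$. Put
\[
I(x)=|b|\int_{\Z_p}d_\Delta\bigl((4x-by^2)/a\bigr)\,dy.
\]
This is $|2|^{-1/2}$ times the density of $\nrd$ on $\Lambda$ for the self-dual measure. So $I$ has compact support and is invariant under squares of units, and
\[
\widehat I(x)=|2|^{-1/2}\int_\Lambda\psi(x\nrd X)\,dX=O(|x|^{-3/2}).
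\]
Put $\ell=1$ for odd $p$ and $\ell=7$ for $p=2$. The sets $r_0+p^\ell(\Z_p+r_0\Z_p)$ partition $\Q_p$, and we call them \emph{cells}.

\begin{lemma}\label{lem:split}
For each of our representatives $n$,
\[
\delta_p(r,n)=[n=1]\bigl(I(2+r)+I(2-r)\bigr)+\Phi_0(r)+\Phi_1(r),
\]
where $\Phi_0(r)=[r\in p^\ell\Z_p]\,\delta_p(r,n)$ is a Schwartz function depending only on $v(r)$, and $\Phi_1$ is a finite linear combination of indicator functions of cells.
\end{lemma}

\begin{proof}
Let $u$ be a unit. In $\delta^-$ the substitution $(r,y)\mapsto(ur,uy)$ replaces $\sigma\in p\Z_p$ by $u^2\sigma\equiv\sigma\pmod{4p\Z_p}$. So $\delta^-$ depends only on $v(r)$.

The same holds for $\delta^+$ when $r^2\in4pn\Z_p$. Indeed, $-\Delta y^2/(4n)$ is then a unit, so $v(y)$ is fixed. The distribution of this unit is invariant under translation by $4p\Z_p$, and $r\mapsto ur$ changes $r^2/(4n)$ by an element of $4p\Z_p$. This proves the claim about $\Phi_0$.

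Since $\Phi_1$ has compact support, it remains to see that it is constant on cells. Outside the set where $2\pm r\in16p\Z_p$, the number $2\pm r$ is constant on each cell up to squares of units, so $I(2\pm r)$ is constant. We therefore need only consider $\delta^+$ on cells with $r^2\in n\Z_p\setminus4pn\Z_p$. On such a cell $x=1-r^2/(4n)$ is constant modulo $16p\Z_p$.

The function
\[
[\sigma\in1+p\Z_p]\,d_\Delta\bigl(4\sigma(1-\sigma)/a\bigr)-d_\Delta\bigl(4(1-\sigma)/a\bigr)
\]
vanishes on $1+4p\Z_p$, and hence depends only on $\sigma$ modulo $16p\Z_p$. So on our cell $\delta^+$ differs by a constant from
\[
|\Delta/2|\int_{(n/r)\Z_p}d_\Delta\bigl((4x+\Delta y^2/n)/a\bigr)\,dy.
\]
This function of $x$ is invariant under squares of units. If $x\notin4p\Z_p$, it is therefore constant on the cell, and so are $I(2\pm r)$ when $n=1$.

If $x\in4p\Z_p$, then $n=1$ and $v(r)=v(2)$, and the function is $I(x)$ with $x=(2+r)(2-r)/4$. If $2\pm r\in16p\Z_p$ for one sign, then $I(x)=I(2\pm r)$ and $I(2\mp r)$ is constant. Otherwise $I(x)$, $I(2+r)$ and $I(2-r)$ are all constant.
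\end{proof}

For an \'etale quadratic algebra $E$ put
\[
W(t)=\lambda\int_{\Q_p}\widehat I(x)\eta_E(x)\psi(xt)\,dx.
\]
This function is bounded and invariant under squares of units.

\begin{lemma}\label{lem:gauss}
Let $\Omega\subset E^0$ be compact open and nonempty, and let $\varphi(Y)$ be the mean of $\psi(\tr(Y\bar Z))$ over $Z\in\Omega$. Then
\[
\int_{E^0}\varphi(Y)W(-NY)\,dY=\frac{s_p\,|2|^{-1/2}|ab|}{\vol(\Omega)}\int_\Omega d_g(ab\,NZ)\,dZ.
\]
\end{lemma}

\begin{proof}
The function $\varphi$ is Schwartz, so we may integrate over $Y$ first. Write $\gamma$ for the Weil index. Weil's formula for the Fourier transform of a quadratic character \cite{Wei64} gives
\begin{align*}
\int\varphi(Y)\psi(-xNY)\,dY&=\gamma(xN|_{E^0})^{-1}\frac{|x|^{-1/2}}{\vol(\Omega)}\int_\Omega\psi(NZ/x)\,dZ,\\
|2|^{1/2}\,\widehat I(x)&=\gamma(x\nrd|_{\B_p^0})\,|x|^{-3/2}\int_{\Z_p^3}\psi\bigl(-g(X)/(abx)\bigr)\,dX.
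\end{align*}
Adding the line $\Q_p\cdot1$ to both spaces, we see that the two indices contribute
\[
\gamma(x\nrd|_{\B_p})/\gamma(xN|_E)=s_p/(\lambda\eta_E(x));
\]
see \cite[\S1]{JL}. The denominator cancels the factor $\lambda\eta_E(x)$ in $W$. After the substitution $x\mapsto1/x$, the integral over $x$ is the Fourier inversion formula for $d_{g/(ab)}(NZ)=|ab|\,d_g(ab\,NZ)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deep}]
Take $E$, $\theta$, $Y_0$ and $t=NY_0$ from Lemma~\ref{lem:t}. Consider the subgroup
\[
E_*^1=\{z\in E^1:N(z-1)\in16p\Z_p\}.
\]
The map $z\mapsto Y$ is a bijection from $E^1_*$ onto $\{Y:NY\in16p\Z_p\}$, and $d^1z=|2|^{-1/2}dY$. On $E_*^1$ we have
\begin{equation}\label{eq:near}
2-\tr z=N(z-1)=\frac{2NY}{1+z_0}\in NY\,(1+4p\Z_p).
\end{equation}
In particular $v(z-1)=v(Y)$, and this valuation filters $E_*^1$ by subgroups of successive index $p$. By \eqref{eq:linear}, $\theta$ is nontrivial on the subgroup $v(Y)\ge c/2-v(2p)$ and trivial on the next one. Hence $\theta$ is nontrivial on the subgroup $\Gamma\subset E^1$ defined by $v(z-1)>0$ for odd $p$, and by $v(z-1)\ge7$ for $p=2$.

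We insert Lemma~\ref{lem:split} into \eqref{eq:mult} and treat the three parts in turn.

\emph{The part $\Phi_1$.} If $Nz=n$ and $z'\in\Gamma$, then $\tr(zz')$ and $\tr z$ lie in the same cell. So the inner integral of \eqref{eq:GG} for $\Phi_1$ is $\Gamma$-invariant. Indeed, for split $E$ it is $\Phi_1(-\tr z)$. For a field $E$, the element $z$ is integral and $\widehat\Phi_1$ is supported in $p^{-\ell}\Z_p$. As $\theta$ is nontrivial on $\Gamma$, this part contributes $0$.

\emph{The part $\Phi_0$.} By Lemmas~\ref{lem:AL} and~\ref{lem:t}, for $C\in p\Z_p$,
\[
\int_{\Z_p}\Theta_\pi(Cx,C)\,dx=\iota\,\eps(\pi)\,[\,Ct\text{ is a square in }\Z_p\,].
\]
The function $\Phi_0$ is a combination of indicator functions of ideals $p^h\Z_p$ with $h\ge1$. Take $C=p^{2h}/n$. We find that $\int\Theta_\pi(r,n)\Phi_0(r)\,dr$ vanishes unless $t=nx_0^2$ for some $x_0$, in which case it is $\iota\,\eps(\pi)\widehat\Phi_0(x_0)$. Since $1/(px_0)\in p^\ell\Z_p$ and $\Phi_0$ depends only on $v(r)$,
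\begin{align*}
\widehat\Phi_0(x_0)&=\int_{x_0^{-1}\Z_p}\bigl(\delta_p(r,n)-\delta_p(1/(px_0),n)\bigr)\,dr\\
&=|x_0|^{-2}\int_{\Z_p}\bigl(\delta_p(r,t)-\delta_p(p^{-1},t)\bigr)\,dr.
\end{align*}
As $|nx_0^2|=p^c$, this gives the second term of the theorem.

\emph{The main part.} Since $\Theta_\pi(r,1)$ is even in $r$, this part contributes
\begin{equation}\label{eq:main}
\frac{s_p|2|}{\kappa_p}\int\Theta_\pi(r,1)I(2+r)\,dr=\frac{s_p|2|}{\kappa_p}\int_{E^1}\theta^{-1}(z)W(\tr z-2)\,d^1z.
\end{equation}
For a field $E$ we have applied \eqref{eq:GG} to the averages of $I(2+r)$ over cosets of $p^h\Z_p$ and let $h\to\infty$, which is allowed because $I$ is bounded and $\widehat I$ is integrable. For split $E$ we have $W(x)=I(-x)$, and \eqref{eq:main} is the induced character formula.

If $z\notin E_*^1$ and $z'\in\Gamma$, then
\[
\frac{N(zz'-1)}{N(z-1)}=N\Bigl(1+\frac{z(z'-1)}{z-1}\Bigr)\in1+4p\Z_p.
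\]
So $W(\tr z-2)$ is $\Gamma$-invariant outside $E_*^1$, and that region contributes $0$.

On $E_*^1$, \eqref{eq:near} gives $W(\tr z-2)=W(-NY)$, which depends only on $v(Y)$. The mean of $\theta^{-1}$ over the elements with given $v(Y)$ is $1$, $-1/(p-1)$ or $0$, according as $v(Y)$ is greater than, equal to or less than $c/2-v(2p)$. This is the function $\varphi$ of Lemma~\ref{lem:gauss} for $\Omega=\Z_p^\times Y_0$. Hence \eqref{eq:main} equals $|ab|\,d_g(abt)/\kappa_p=d_g(abt)/\omega_p$.

Finally let $p$ be odd and $p\mid\Delta$. Then $\omega_p=4$. The first term of \eqref{eq:odd} vanishes for $n=t$ and $r\in p^{-1}\Z_p$, since $c\ge3$. The term indexed by $C$ contributes $\frac12\kappa_p|t|$ to the integral in the theorem if $Ct$ is a square in $\Z_p$, and $0$ otherwise. This gives the second formula.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:small}}
(1) In the variable $\rho=r^2/n$, formula \eqref{eq:mult} becomes
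\[
m_p(\pi)=s_p\kappa_p^{-1}\int\Theta_\pi(r,n)\,\delta_p(r,n)\,|r|^{-1}d\rho.
\]
The split classes meeting $K_p$ are covered twice by $(r,n)=(1+u,u)$ with $u\in\Z_p^\times$, and there are none if $s_p=-1$. We have $d\rho=|1-u^2|\,du$, and the principal series character is $(\chi(u)+\chi(u)^{-1})/|1-u|$. This gives the first formula. The character of $\mathrm{St}\otimes\chi$ is the character induced from $\chi|\cdot|^{1/2}$ minus $\chi\circ\det$, which gives the second.

(2) Apply \eqref{eq:bessel} to the averages of $\delta_p(\cdot,n)$ over cosets of $p^h\Z_p$. By \eqref{eq:mult} and dominated convergence,
\[
\kappa_pm_p(\pi)=\frac{s_p}\iota\lim_{h\to\infty}\sum_n\frac1{|n|}\int_{|x|\le p^h}\widehat\delta_p(x,n)J_\pi(nx^2)\,d^\times x,
\]
where the Fourier transform is taken in $r$. We have $\widehat\delta_p(x,n)=|x|^{-2}\widehat\delta_p(1,nx^2)$. Putting $t=nx^2$, we see that the range $|x|\le p^{c_p}$ contributes
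\[
s_p\int_{|t|\le p^{2c_p}}|t|^{-1}\widehat\delta_p(1,t)J_\pi(t)\,d^\times t.
\]
By \eqref{eq:J} this is the sum over $\chi$ in the theorem.

In the range $|x|>p^{c_p}$, only characters $\chi$ of conductor exponent greater than $c_p$ occur in \eqref{eq:J}. For these, $\eps(s,\pi\otimes\chi,\psi)$ is the same for all supercuspidal $\pi$ with trivial central character and $c(\pi)\le c_p$, by stability \cite[\S25.7]{BH}. We may therefore replace $\pi$ by a supercuspidal $\pi_0$ with $c(\pi_0)=c_p$. For odd $p$ take a ramified $E$ and $\theta$ of conductor exponent $2$; for $p=2$ take the unramified $E$ and $\theta$ of conductor exponent $9$.

Now use Lemma~\ref{lem:split}. The function $\widehat\Phi_1$ vanishes in this range. The function $\widehat\Phi_0$ depends only on $|x|$, so it pairs only with the $\chi$ satisfying $\chi^2=1$, and none of these occurs. The main part is computed as above, with $\widehat I$ restricted to $|x|>p^{c_p}$, since the restricted $W$ is still invariant under squares of units. After $x\mapsto1/x$ it contributes
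\[
\int_{p^{c_p+1}\Z_p}\int_{\Z_p^3}\psi\bigl(x(t_{\pi_0}-g(X)/(ab))\bigr)\,dX\,dx
\]
to $\kappa_pm_p(\pi)$. Here $\psi(xt_{\pi_0})=1$, so this is the first term in the theorem.

(3) Insert \eqref{eq:odd} into \eqref{eq:mult}. The term indexed by $C$ gives $\frac14s_p\int_{\Z_p}\Theta_\pi(Cx,C)\,dx$, which Lemma~\ref{lem:AL} evaluates. The first term of \eqref{eq:odd} equals $[n=1](I(2+r)+I(2-r))/\kappa_p$, and $I$ is supported in $p\Z_p$.

For a principal series with $c(\pi)\le2$, the integral over $E^1$ in \eqref{eq:main} is therefore supported on $E_*^1$, where $\theta=1$. Lemma~\ref{lem:gauss} with $\Omega=\{(x/p,-x/p):x\in\Z_p\}$ gives the value $\frac14\int_{\Z_p}d_g(-abx^2/p^2)\,dx$.

This term comes from the image of $1+\Lambda$, which has index $4$ in $K_p$ and consists of topologically unipotent elements. On regular topologically unipotent elements, the character of any $\pi$ with $c(\pi)\le2$ is that of an unramified principal series minus $\nu(\pi)$. This is clear for principal series and special representations, and for supercuspidal ones it is contained in the character tables of \cite{SS}. The formula follows. \qed

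\section{Examples}\label{sec:ex}

We give three genera that are not extremal. In each case we list the nonzero values of $H_G(r,n)$ with $r\ge0$; the function is even in $r$.

\subsection{Ramanujan's form}
For $x^2+y^2+10z^2$ we may take $(a,\Delta)=(10,-4)$ at both $2$ and $5$. Then $\kappa_2=1/2$ and $\kappa_5=8/25$. The values for $m=1$ and $m=3$ are as follows.
\[
\begin{array}{c|ccccc|cccc}
(r,n)&(0,1)&(2,1)&(2,2)&(0,5)&(0,10)&(0,6)&(2,6)&(0,30)&(10,30)\\\hline
H_G&3/4&3/8&1/4&3/2&1/2&1&1/2&1&1/2
\end{array}
\]
Thus $|G|=2$ and $\tr T(3)=2$. The constant function has eigenvalue $4$, so the other eigenvalue is $-2$. This agrees with the newform $q-2q^3-q^5+\cdots$ of level $20$.

\subsection{Three Jordan components at $2$}
For $x^2+4y^2+16z^2$ we have $a=b=4$ and $\kappa_2=1/8$. The values for $m=1$ and $m=5$ are as follows.
\[
\begin{array}{c|cc|ccc}
(r,n)&(0,1)&(2,1)&(0,5)&(2,5)&(4,5)\\\hline
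H_G&3&1/2&12&3&3
\end{array}
\]
Thus $|G|=2$ and $\tr T(5)=12$. This agrees with \eqref{eq:JL}, since $\mathcal E_0$ is spanned by the trivial character and the character of conductor $4$, each with eigenvalue $6$.

\subsection{Three Jordan components at $3$}
The form
\[
2x^2+5y^2+41z^2+yz+2xz+2xy
\]
has discriminant $2\cdot3^6$. At $3$ we have $a=b=9$. At $2$ we have $K_2=\B_2^\times/\Q_2^\times$ and $A_2=(1-\chi_2)/2$. Corollary~\ref{cor:odd} gives the values for $m=1$ and $m=5$.
\[
\begin{array}{c|cc|ccc}
(r,n)&(0,1)&(2,1)&(0,10)&(2,10)&(6,10)\\\hline
H_G&5/2&3/4&10&3&1
\end{array}
\]
Thus $|G|=2$ and $\tr T(5)=9$. Every newform in \eqref{eq:JL} has level $2\cdot3^c$ and is Steinberg at $2$. For $c\ge3$, Theorem~\ref{thm:deep} shows that $m_3(\pi)=1$ if $c=4$, $t_\pi$ is a square and $\eps(\pi)=1$, and that $m_3(\pi)=0$ otherwise. There are no cusp forms of weight $2$ and level $18$. Hence $M_0(G)$ consists of the constants and one newform of level $162$, which has $a_F(5)=3$.

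\end{document}
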